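\documentclass[10pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crm}{\mathrm{c}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Phase separation by thermal Casimir forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
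We study a fluctuating membrane on $\Z^2$ with bending energy
\begin{align*}
\frac12\sum_u\kappa_u|\nabla^2h(u)|^2,
\end{align*}
where $\kappa=q>1$ on mobile square inclusions of side $a$ and $\kappa=1$ elsewhere. The inclusions form a lattice gas whose only interaction is the many-body Casimir force transmitted by the membrane. It has been predicted since the 1990s that this force alone can cause phase separation. We prove this for every $a\geq1$ and locate the onset up to a constant: there is a first order transition if $a\log\frac{(1+q)^2}{4q}$ is large and none if it is small. Moreover, we show that large inclusions condense in every non-trivial stationary Gaussian medium, and that rigid discs on a lattice condense in the continuum membrane without cutoff when the gaps between them are narrow. The proofs use neither reflection positivity nor duality nor a cluster expansion.

{\footnotesize{\bf 2020 Mathematics Subject Classification.} 82B26, 82B20, 82B41, 60G15}
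\end{abstract}

\section{Introduction}
Membrane models describe the thermal undulations of a thin sheet, such as a lipid bilayer, whose energy is governed by curvature. For small slopes the sheet is the graph of a function $h:\Z^2\to\R$. Biological membranes contain proteins and domains that are stiffer than their surroundings and free to move. If $A$ is the set of positions of these inclusions, the pair $(A,h)$ has the formal distribution
\begin{align}\label{eq:formal}
\frac1Z\exp\Big(\mu|A|-\frac12\sum_u\kappa_u(A)|\nabla^2h(u)|^2\Big)\prod_u\mathrm{d}h(u).
\end{align}
Here $\mu$ is a chemical potential, $\nabla^2$ is the discrete Hessian, and $\kappa_u(A)$ equals $q>1$ if $u$ is covered by an inclusion and $1$ otherwise. A flat sheet has zero energy wherever the inclusions are. They interact nevertheless, because they suppress fluctuations and the loss of entropy depends on their arrangement. This is the thermal Casimir force.

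The force between two rigid inclusions was found by Goulian, Bruinsma, and Pincus \cite{GBP}. It is attractive and its potential decays like the inverse fourth power of the distance; see also \cite{GGK,LZMP} and the review \cite{KG}. Whether it is strong enough to produce a macroscopic aggregate is a much harder question, since it is not additive over pairs and it competes with a mixing entropy of the same order. Phase separation was predicted by Netz and Pincus \cite{NP} from approximate calculations and observed by Weikl \cite{We} in simulations of a lattice model like \eqref{eq:formal}. Similar predictions exist for adhesion patches \cite{Li,WL}, while for point-like adhesion sites the force has been argued to be too weak \cite{Fa}. To our knowledge none of these transitions has been proved.

The closest rigorous results concern gradient fields, where the Hessian is replaced by the gradient and every bond chooses between two stiffnesses. Biskup and Koteck\'y \cite{BK} proved coexistence for large $q$ by reflection positivity. Buchholz \cite{Bu} showed that the law of the stiffnesses, which carries an inverse determinant, satisfies the FKG inequality. He obtained coexistence from planar self-duality, and uniqueness for $q$ close to one in dimension $d\geq4$. For recent uses of such mixture representations see \cite{BCS}. Neither reflection positivity nor self-duality is available for \eqref{eq:formal}. The interaction also decays too slowly for the extension of Pirogov--Sinai theory in \cite{Pa}, and it has no convergent expansion that we know of when $q$ is large.

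The purpose of this paper is to prove the predicted phase separation and to determine, up to a constant factor, how large or how stiff the inclusions have to be. As in \cite{Bu}, and as for the pinned free field \cite{BV}, the determinant makes the gas attractive. We combine this with a theorem of Rinott and Saks \cite{RS} and of Aharoni and Keich \cite{AK}, which allows us to sort many copies of a system. We put one translate of a closed contour into each copy. Opposite pieces of the translates cancel in the sorting, and the gain in weight gives a Peierls bound at every chemical potential. This replaces the chessboard estimate \cite{FL}. For the smallest inclusions the gain is not a sum over pairs of neighbours. There we compute it from the spectrum of a Toeplitz operator, after showing that a layer of constant stiffness screens the force at a cost independent of $q$.

Section \ref{sec:model} contains the definitions and the results. In Section \ref{sec:interaction} we describe the effective interaction, and in Section \ref{sec:basic} we derive the correlation inequalities. Section \ref{sec:further} treats weak coupling and the interaction of neighbours, and Section \ref{sec:contours} contains the contour argument. The screening lemma and the estimates for discs are proved in two appendices.

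\section{Model and main results}\label{sec:model}
\paragraph{Lattice gases.} Let $d\geq2$ and let $F$ be a real function on the finite subsets of $\Z^d$. For finite $\Lambda\subset\Z^d$ and $\mu\in\R$ we put
\begin{align}\label{eq:gas}
\P_{\Lambda,\mu}(A)=Z_{\Lambda,\mu}^{-1}\,e^{\mu|A|+F(A)},\qquad A\subset\Lambda.
\end{align}
For all $F$ in this paper the pressure $p(\mu)=\lim|\Lambda|^{-1}\log Z_{\Lambda,\mu}$ and the density $\rho(\mu)=\lim|\Lambda|^{-1}\E_{\Lambda,\mu}|A|$ exist along cubes, and $p(\mu)=\int_{-\infty}^\mu\rho$ (Lemma \ref{le:infinite}).
\begin{define}
The gas \emph{condenses} if there is $\mu_c\in\R$ such that $\rho(\mu)\leq\frac14$ for $\mu<\mu_c$ and $\rho(\mu)\geq\frac34$ for $\mu>\mu_c$.
\end{define}
In this case the pressure has a corner at $\mu_c$, where a dilute and a dense phase coexist.

\paragraph{Inclusions in a Gaussian field.} Let $(\xi_u)_{u\in\Z^d}$ be a centred stationary Gaussian field with values in $\R^m$ and bounded spectral density. We normalise it so that its covariance operator on $\ell^2$ satisfies $0\leq\Gamma\leq1$. We write $\Gamma(v)=\E\,\xi_0\xi_v^{T}$, and $\Gamma_{UV}$ for the block with rows in $U$ and columns in $V$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. An inclusion at $x\in\Z^d$ covers $B_x=ax+\{0,\dots,a-1\}^d$, and $B_A=\bigcup_{x\in A}B_x$. For $\lambda>0$ and $q=1+\lambda$ we define
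\begin{align}\label{eq:F}
F(A)=\log\E\exp\Big(-\frac\lambda2\sum_{u\in B_A}|\xi_u|^2\Big)=-\frac12\log\det\big(1+\lambda\Gamma_{B_AB_A}\big).
\end{align}

\paragraph{The membrane.} Let $d=2$, $\nabla_ih(u)=h(u+e_i)-h(u)$, and
\begin{align*}
\nabla^2h=\big(\nabla_1\nabla_1h,\ \sqrt2\,\nabla_1\nabla_2h,\ \nabla_2\nabla_2h\big).
\end{align*}
Let $\Hc\subset\ell^2(\Z^2;\R^3)$ be the closure of the Hessians of finitely supported functions. The curvature $\xi=\nabla^2h$ of the membrane without inclusions is the Gaussian field whose covariance $\Gamma$ is the orthogonal projection onto $\Hc$. With this choice, \eqref{eq:gas} and \eqref{eq:F} give the law of $A$ in \eqref{eq:formal}, for an infinite membrane with inclusions confined to $\Lambda$.

\paragraph{Rigid discs.} In the continuum let $\Pi$ be the orthogonal projection of $L^2(\R^2;\R^{2\times2}_{\rm sym})$ onto the closure of $\{\nabla^2\varphi:\varphi\in C_c^\infty\}$. We identify each element $f$ of this closure with the Gaussian variable $\langle f,\nabla^2h\rangle$ of variance $\|f\|^2$. For $x\in\Z^2$ let $D_x$ be the open disc with centre $x$ and diameter $1-\eps$, where $0<\eps<1$. A rigid inclusion at $x$ may rise and tilt but forces $\nabla^2h=0$ on $D_x$. This means that all variables in $U_x=\overline{\Pi L^2(D_x)}$ vanish.

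Choose finite dimensional subspaces $V_x\subset U_x$ with orthonormal bases, and let $G^V_A$ be the Gram matrix of the union of the bases for $x\in A$. Then $(\det G_A^V)^{-1/2}$ is the joint density of these variables at zero, divided by the product of the densities for single discs. We remove the cutoff by setting
\begin{align}\label{eq:Fdisc}
F(A)=\sup_V\Big(-\frac12\log\det G_A^V\Big).
\end{align}
This is finite (Appendix \ref{app:discs}) and depends on no parameter except $\eps$.

\paragraph{Main results.} Our first theorem gives the phase diagram of \eqref{eq:formal} up to a constant. Let
\begin{align*}
\psi(q)=\log\frac{(1+q)^2}{4q}.
\end{align*}
\begin{theorem}\label{th:membrane}
There are constants $0<c<C<\infty$ such that the following holds for the membrane, for all $a\geq1$ and $q>1$. If $a\psi(q)\leq c$, the density is Lipschitz continuous on $\R$. If $a\psi(q)\geq C$, the gas condenses.
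\end{theorem}
The first assertion is proved in Section \ref{sec:further} and the second at the end of Section \ref{sec:contours}. For large inclusions the nature of the medium does not matter.
\begin{theorem}\label{th:general}
Let $d\geq2$ and let $F$ be given by \eqref{eq:F}.
\begin{enumerate}
\item If $\lambda\leq1$ and $\lambda^2a^{d-1}\sum_v|v|_1\|\Gamma(v)\|_2^2<\frac18$, the density is Lipschitz continuous.
\item Suppose that $\Gamma(v)\neq0$ and $\Gamma(v')\neq0$ for some $v,v'$ with $v_1\neq0$ and $v_2'\neq0$. For every $\lambda_0$ there is $C=C(\Gamma,\lambda_0)$ such that the gas condenses if $\lambda\leq\lambda_0$ and $\lambda^2a^{d-1}\geq C$.
\end{enumerate}
\end{theorem}
The two parts are proved below Proposition \ref{prop:lipschitz} and Theorem \ref{th:pair}, respectively. Finally, the effect is not an artefact of the lattice cutoff or of contact between inclusions.
\begin{theorem}\label{th:discs}
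There is $\eps_0>0$ such that the gas of rigid discs \eqref{eq:Fdisc} condenses for all $\eps<\eps_0$.
\end{theorem}
This is also proved below Theorem \ref{th:pair}.
\begin{remark}
\begin{enumerate}
\item For $a=1$, summing \eqref{eq:formal} over $A$ gives the membrane model with the non-convex potential $e^{-V(\xi)}=e^{-|\xi|^2/2}+e^\mu e^{-q|\xi|^2/2}$. Theorem \ref{th:membrane} thus contains the fourth order analogue of the transition in \cite{BK}. For large $a$ it shows that the contrast needed for phase separation is $q-1\asymp a^{-1/2}$.
\item The hypothesis in Theorem \ref{th:general}.2 says that the spectral density depends on two coordinates of the wave vector $k$. If it depends on only one, the gas splits into independent one-dimensional chains. Let $\omega(k)=\sum_i4\sin^2(k_i/2)$. The spectral density $\omega/(\omega+\sigma)$ describes a membrane with tension $\sigma>0$ whose inclusions resist mean curvature only. The spectral density $\nu/(\omega^2+\nu)$ describes adhesion patches on a membrane in a harmonic well of strength $\nu>0$. The theorem applies to both.
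\item In all three theorems the possible positions of the inclusions form a lattice. We do not treat hard inclusions with continuous positions.
\end{enumerate}
\end{remark}

\section{The effective interaction}\label{sec:interaction}
\paragraph{Attractiveness.} We write $\delta_xF(A)=F(A\cup\{x\})-F(A\setminus\{x\})$, and $J_{xy}(A)=\delta_x\delta_yF(A)$ for $x\neq y$. The latter depends only on $A\setminus\{x,y\}$.
\begin{define}
We call $F$ \emph{attractive} if it is translation invariant, $F(\emptyset)=0$, $|\delta_xF|\leq K$ for some $K<\infty$, and $J_{xy}(A)\geq0$ for all $x\neq y$ and $A$.
\end{define}
The last condition is supermodularity: $\delta_xF(A)$ increases with $A$.
\begin{lemma}\label{le:attractive}
The functions \eqref{eq:F} and \eqref{eq:Fdisc} are attractive.
\end{lemma}
\begin{proof}
For \eqref{eq:Fdisc} see Appendix \ref{app:discs}. For \eqref{eq:F} let $Y=\sqrt\lambda\,\xi+\zeta$ with an independent standard white noise $\zeta$, and write $Y_A$ for its restriction to $B_A$. For $x\notin A$, the number $-2\delta_xF(A)$ is the log-determinant of the conditional covariance of $Y_x$ given $Y_A$. This matrix lies between $1$ and $q$, so the increments are bounded. For $x,y\notin A$ it also follows that
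\begin{align}\label{eq:MI}
J_{xy}(A)=I(Y_x;Y_y\mid Y_A)\geq0,
\end{align}
where $I$ denotes mutual information.
\end{proof}

For a finitely supported function $L\geq0$, the law of $\xi$ tilted by $\exp(-\frac12\sum_uL_u|\xi_u|^2)$ has covariance $C^L=(1+\Gamma L)^{-1}\Gamma$. We have $0\leq C^L\leq1$ and
\begin{align}\label{eq:resolvent}
C^L-C^{L'}=C^L(L'-L)C^{L'}=C^{L'}(L'-L)C^L.
\end{align}
For $L=\lambda\one_{B_A}$ we write $C^A$. This is also the conditional covariance of $\xi$ given $Y_A$. We abbreviate the block $C_{B_xB_y}$ by $C_{xy}$, and $B_0$ by $B$.
\begin{lemma}\label{le:Jbounds}
For \eqref{eq:F} we have
\begin{align}
J_{xy}(A)&\geq\tfrac12\lambda^2q^{-4}\|C^A_{xy}\|_2^2,\label{eq:Jlower}\\
\sum_{x\neq y}J_{xy}(A)&\leq\tfrac12\lambda^2q^6\|\Gamma_{B^\crm B}\|_2^2\qquad\text{for every $y$}.\label{eq:Jupper}
\end{align}
\end{lemma}
\begin{proof}
Let $L(s,t)$ equal $s$ on $B_x$, $t$ on $B_y$, and $\lambda\one_{B_A}$ elsewhere. Differentiating the logarithm of the normalisation in $s$ and $t$ gives
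\begin{align*}
J_{xy}(A)=\frac12\int_0^\lambda\!\int_0^\lambda\|C^{L(s,t)}_{xy}\|_2^2\,\mathrm{d}s\,\mathrm{d}t.
\end{align*}
By \eqref{eq:resolvent}, changing $s$ or $t$ within $[0,\lambda]$ changes $\|C_{xy}\|_2$ by at most a factor $q$. This gives \eqref{eq:Jlower}, and also $J_{xy}(A)\leq\frac12\lambda^2q^4\|C^L_{xy}\|_2^2$ with $L=\lambda\one_{B_{A\setminus\{y\}}}$. We may take $y=0$. Since $C^L=(1-C^LL)\Gamma$ and $L$ vanishes on $B$, we have $C^L_{B^\crm B}=(1-C^LL)_{B^\crm B^\crm}\Gamma_{B^\crm B}$. The first factor has norm at most $q$, and \eqref{eq:Jupper} follows by summing over $x$.
\end{proof}

\paragraph{The covariance of the membrane.} Here the symbol of $\Gamma$ is the rank one projection onto $(d_1^2,\sqrt2d_1d_2,d_2^2)$, where $d_j=e^{ik_j}-1$. For almost every $k$ this line is cut out by the Fourier transforms of the equations
\begin{align}\label{eq:compat}
\sqrt2\,\nabla_2\xi^1=\nabla_1\xi^2,\qquad\nabla_2\xi^2=\sqrt2\,\nabla_1\xi^3.
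\end{align}
On $\Z^2$ these equations characterise Hessians. Hence $\Hc$ consists of \emph{all} square summable Hessians, and almost surely $\xi=\nabla^2h$ for a function $h$ that is unique up to an affine function. With $\kappa=1+\lambda\one_{B_A}$, the operator $C^A$ inverts $\Gamma\kappa\Gamma$ on $\Hc$, so that
\begin{align}\label{eq:variational}
\langle f,C^Af\rangle=\sup_{g\in\Hc\setminus\{0\}}\frac{\langle f,g\rangle^2}{\langle g,\kappa g\rangle}.
\end{align}
We will often take $g=\nabla^2\one_{\{z\}}$. It is supported in $z-\{0,1,2\}^2$ and $\|g\|^2=20$.

For finite $U\subset\Z^2$ let $\theta_j\in[0,1]$ be the eigenvalues of $\Gamma_{UU}$. Since $\Gamma$ is a projection and $\operatorname{tr}\Gamma(0)=1$,
\begin{align}\label{eq:traces}
\sum_j\theta_j=|U|,\qquad\sum_j\theta_j(1-\theta_j)=\|\Gamma_{U^\crm U}\|_2^2.
\end{align}
\begin{lemma}\label{le:rank}
For the membrane, $\|\Gamma(e_1)\|_2=\|\Gamma(e_2)\|_2>0$. If $U$ is a square of side $b$, at most $8b$ of the $\theta_j$ lie in $(0,1)$. In particular $\|\Gamma_{B^\crm B}\|_2^2\leq2a$.
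\end{lemma}
\begin{proof}
The two norms agree by symmetry. The first diagonal entry of $\Gamma(e_1)$ is the mean of $\cos k_1\cdot|d_1|^4/(|d_1|^2+|d_2|^2)^2$. It is negative, because the second factor is a strictly decreasing function of $\cos k_1$.

The number of $\theta_j$ in $(0,1)$ is the rank of $\Gamma_{U^\crm U}$. For $b=1$ it is at most $3$. Otherwise let $U=\{0,\dots,b-1\}^2$, $U^-=\{2,\dots,b-1\}^2$, $U^+=\{0,\dots,b+1\}^2$, and $D=\nabla^2$. If $f$ is supported in $U$, then $D^*f$ is supported in $U^+$. If $\varphi$ is supported in $U^-$, then $D\varphi$ is supported in $U$, and $D^*D$ is injective on such $\varphi$. Hence the $f$ for which $D^*f=D^*D\varphi$ with some such $\varphi$ form a subspace of codimension at most $|U^+|-|U^-|=8b$. For these $f$ we have $\Gamma f=D\varphi$, which vanishes outside $U$.
\end{proof}

\section{Basic properties of the lattice gas}\label{sec:basic}
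In this section $F$ is any attractive function.

\paragraph{Infinite volume measures.} Under $\P_{\Lambda,\mu}$ the conditional probability of $x\in A$ given the other sites is $\pi(\mu+\delta_xF(A))$, where $\pi(t)=e^t/(1+e^t)$. It increases with $\mu$ and $A$. By Holley's inequality \cite[Section 2.1]{Gr} we therefore have, for $\Lambda\subset\Lambda'$ and $\mu\leq\mu'$,
\begin{align}\label{eq:holley}
\P_{\Lambda',\mu'}\big(A\cap\Lambda\in\cdot\mid A\setminus\Lambda\big)\ \text{ stochastically dominates }\ \P_{\Lambda,\mu}.
\end{align}
\begin{lemma}\label{le:infinite}
As $\Lambda\uparrow\Z^d$ the measures $\P_{\Lambda,\mu}$ converge to a translation invariant measure $\P_\mu$. We have $\rho(\mu)=\P_\mu(0\in A)$ and $p(\mu)=\int_{-\infty}^\mu\rho$. The density is non-decreasing, with limits $0$ and $1$ at $\mp\infty$, and
\begin{align}\label{eq:mixing}
\liminf_{|x|\to\infty}\P_\mu\big(\one_A(0)\neq\one_A(x)\big)\geq2\rho(\mu)(1-\rho(\mu)).
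\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:holley} the probabilities of increasing local events increase with $\Lambda$ and $\mu$. So the limit exists, does not depend on the exhaustion, and is translation invariant. Moreover $\P_{\Lambda,\mu}(x\in A)$ is close to $\P_\mu(0\in A)$ when $x$ is far from $\Lambda^\crm$, which identifies $\rho$. All these probabilities lie between $\pi(\mu-K)$ and $\pi(\mu+K)$. This gives the limits of $\rho$, and it allows us to pass to the limit in $\log Z_{\Lambda,\mu}=\int_{-\infty}^\mu\E_{\Lambda,t}|A|\,\mathrm{d}t$. Finally, for $0\in\Lambda$ and $x\notin\Lambda$, \eqref{eq:holley} gives $\P_\mu(0\notin A,\,x\notin A)\leq\P_{\Lambda,\mu}(0\notin A)(1-\rho)$. We let $|x|\to\infty$ and then $\Lambda\uparrow\Z^d$ to obtain \eqref{eq:mixing}.
\end{proof}

\paragraph{Sorting.} Given sets $A_1,\dots,A_M$, let $A^{(k)}$ be the set of sites that belong to at least $k$ of them. We use the following extension of the four functions theorem.
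\begin{theorem}[\cite{RS,AK}]\label{th:RS}
Let $f_1,\dots,f_M$ and $g_1,\dots,g_M$ be non-negative functions on the subsets of a finite set. If $\prod_if_i(A_i)\leq\prod_kg_k(A^{(k)})$ for all $A_1,\dots,A_M$, then $\prod_i\sum_Af_i(A)\leq\prod_k\sum_Ag_k(A)$.
\end{theorem}
We index the sets by the square $T=T_n=\{1,\dots,n\}^2\times\{0\}^{d-2}$. For $A_t\subset\Lambda$, $t\in T$, the gain of sorting is
\begin{align*}
\Dc=\sum_{k=1}^{n^2}F(A^{(k)})-\sum_{t\in T}F(A_t).
\end{align*}
It has a useful representation through the greedy vector of Edmonds \cite{Ed}. Order $\Lambda$ so that the number of sets containing a site is non-increasing. Let $w(x)=\delta_xF(\{y:y<x\})$ and $w(A)=\sum_{x\in A}w(x)$. By supermodularity,
\begin{align}\label{eq:slack}
s(A):=w(A)-F(A)\geq0\qquad\text{for all }A\subset\Lambda,
\end{align}
with equality for initial segments of the order. Among these are $\emptyset$, $\Lambda$, and all $A^{(k)}$. Since $\sum_kw(A^{(k)})=\sum_tw(A_t)$, we get
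\begin{align}\label{eq:gain}
\Dc=\sum_{t\in T}s(A_t)\geq0.
\end{align}
This used only supermodularity and $F(\emptyset)=0$.
\begin{lemma}\label{le:sorting}
Let $E$ be a local event and $b\in\R$. Suppose that there are numbers $r_n=o(n^2)$ with the following property: for every $n$ and all sufficiently large cubes $\Lambda$ centred at the origin, $\Dc\geq bn^2-r_n$ whenever $A_t\subset\Lambda$ and $A_t\in E+t$ for all $t\in T_n$. Then $\P_\mu(E)\leq e^{-b}$ for every $\mu$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{th:RS} with $f_t=\one_{E+t}\,\P_{\Lambda,\mu}$ and $g_k=e^{-b+r_n/n^2}\,\P_{\Lambda,\mu}$. The chemical potential drops out of the hypothesis because $\sum_t|A_t|=\sum_k|A^{(k)}|$. We obtain $\prod_t\P_{\Lambda,\mu}(E+t)\leq e^{-bn^2+r_n}$. As $\Lambda\uparrow\Z^d$ the left hand side tends to $\P_\mu(E)^{n^2}$. Now let $n\to\infty$.
\end{proof}

\section{Further properties of the lattice gas}\label{sec:further}
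\paragraph{Weak coupling.} The following is a form of Dobrushin's argument \cite{Do}. Because of monotonicity, the influences need only be summed in a common background $A$.
\begin{proposition}\label{prop:lipschitz}
Let $F$ be attractive and $\Theta=\sup_{A}\sum_{x\neq0}J_{x0}(A)<4$. Then $\rho$ is Lipschitz continuous with constant $1/(4-\Theta)$.
\end{proposition}
\begin{proof}
For $\mu<\mu'$ couple $A\sim\P_{\Lambda,\mu}$ and $A'\sim\P_{\Lambda,\mu'}$ so that $A\subset A'$. Adding the sites of $A'\setminus A$ one at a time gives $\sum_x(\delta_xF(A')-\delta_xF(A))\leq\Theta|A'\setminus A|$, and all terms are non-negative. Since $0\leq\pi'\leq\frac14$,
\begin{align*}
\E|A'\setminus A|=\sum_{x\in\Lambda}\E\big[\pi(\mu'+\delta_xF(A'))-\pi(\mu+\delta_xF(A))\big]\leq\tfrac14\big((\mu'-\mu)|\Lambda|+\Theta\,\E|A'\setminus A|\big).
\end{align*}
We rearrange and divide by $|\Lambda|$.
\end{proof}
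\begin{proof}[Proof of the first assertions of Theorems \ref{th:membrane} and \ref{th:general}]
For the membrane, \eqref{eq:Jupper} and Lemma \ref{le:rank} give $\Theta\leq aq^6(q-1)^2$. This is less than $4$ if $a\psi(q)$ is small, because $\psi$ is increasing and $\psi(q)\sim(q-1)^2/4$ as $q\to1$. In general we have
\begin{align*}
\|\Gamma_{B^\crm B}\|_2^2=\sum_v|B\setminus(B+v)|\,\|\Gamma(v)\|_2^2\leq a^{d-1}\sum_v|v|_1\|\Gamma(v)\|_2^2,
\end{align*}
and $q^6\leq64$ for $\lambda\leq1$. So again $\Theta<4$.
\end{proof}

\paragraph{The interaction of neighbours.} We now bound from below
\begin{align*}
J_*=\min_{i=1,2}\ \inf_AJ_{0e_i}(A).
\end{align*}
The point is that the other inclusions, wherever they are, cannot screen two neighbours from each other. In the proofs we assume $0,e_1\notin A$ and treat the direction $e_1$. The direction $e_2$ is handled in the same way.
\begin{lemma}\label{le:neighbour_general}
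Under the hypothesis of Theorem \ref{th:general}.2 there are $c>0$ and $a_0$, depending on $\Gamma$ and $\lambda_0$, such that $J_*\geq c\lambda^2a^{d-1}$ for $\lambda\leq\lambda_0$ and $a\geq a_0$.
\end{lemma}
\begin{proof}
Since $\Gamma(-v)=\Gamma(v)^T$ we may assume $v_1>0$. Let $U$ consist of the sites of $B_0$ that are adjacent to $B_{e_1}$ and have $\ell^\infty$-distance more than $a/4$ from $(B_0\cup B_{e_1})^\crm$. For large $a$ we have $|U|\geq(a/3)^{d-1}$ and $U+v\subset B_{e_1}$. From $C^A=\Gamma-\lambda\Gamma\one_{B_A}C^A$ we get
\begin{align*}
\|C^A_{0e_1}\|_2\geq\|\Gamma_{UB_{e_1}}\|_2-\lambda\|\Gamma_{UB_A}\|_2\geq|U|^{1/2}\Big(\|\Gamma(v)\|_2-\lambda_0\Big(\sum_{|z|_\infty>a/4}\|\Gamma(z)\|_2^2\Big)^{1/2}\Big).
\end{align*}
The last sum tends to zero as $a\to\infty$ because $\Gamma$ is a bounded operator. We conclude with \eqref{eq:Jlower}.
\end{proof}
For the membrane we need a bound that is uniform in $q$. It comes from the fact that, by \eqref{eq:compat}, both inclusions observe the twist along their common side.
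\begin{lemma}\label{le:neighbour_membrane}
For the membrane with $a\geq3$ we have $J_*\geq ca\psi(q)$ with an absolute constant $c>0$.
\end{lemma}
\begin{proof}
Let $N=\lfloor a/3\rfloor$ and $u_j=(a-1,3j-2)$ for $1\leq j\leq N$. By \eqref{eq:compat},
\begin{align*}
X_j:=2^{-1/2}\xi^2(u_j+e_1)=2^{-1/2}\xi^2(u_j)+\xi^1(u_j+e_2)-\xi^1(u_j).
\end{align*}
The first expression involves only $B_{e_1}$ and the second only $B_0$. The same combinations of $Y$ are two observations of $\sqrt\lambda X_j$ with noise of variance $\frac12$ and $\frac52$. We add independent noise to the first, so that both variances are $\frac52$. All these noises are independent of each other and of $(\xi,Y_A)$.

The Hessians $g_j=\nabla^2\one_{\{u_j+e_1+e_2\}}$ have disjoint supports in $B_0\cup B_{e_1}$, and the functional $X_j$ takes the value $-\delta_{jl}$ on $g_l$. Testing \eqref{eq:variational} with their linear combinations shows that the conditional covariance of $(X_j)$ given $Y_A$ is at least $\frac1{20}$. We diagonalise this matrix. Two independent observations of a Gaussian variable with signal to noise ratio $t$ have mutual information $\frac12\log\frac{(1+t)^2}{1+2t}$, which increases with $t$. By \eqref{eq:MI} and the data processing inequality,
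\begin{align*}
J_{0e_1}(A)\geq\frac N2\log\frac{(1+t)^2}{1+2t},\qquad t=\frac{q-1}{50}.
\end{align*}
The logarithm is comparable to $\psi(q)$ on $(1,\infty)$. Indeed, both are positive and continuous, of order $(q-1)^2$ near $1$, and of order $\log q$ at infinity.
\end{proof}
\begin{lemma}\label{le:neighbour_discs}
For rigid discs, $J_*\geq\frac14\log(1/\eps)-C$ for all small $\eps$.
\end{lemma}
The proof is in Appendix \ref{app:discs}.

\paragraph{Open questions.} The main question that remains is the one for hard inclusions with continuous positions. That gas is not attractive, and sorting does not apply to it. On the lattice our constants are far from optimal. For large $a$ and $\lambda\asymp a^{-1/2}$ the interaction of nearest neighbours should dominate, which suggests the following.
\begin{conjecture}
For the membrane let $a\to\infty$ with $\frac12\lambda^2a\sum_{v_1>0}v_1\|\Gamma(v)\|_2^2\to J$. Then for large $a$ the density is continuous if $J<2\log(1+\sqrt2)$, Onsager's critical coupling for the lattice gas, and it has a jump if $J$ exceeds this value.
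\end{conjecture}

\section{Contours and coexistence}\label{sec:contours}
\paragraph{Contours.} We look at $A$ only in the plane $\Z^2\times\{0\}^{d-2}$, which we identify with $\Z^2$, and we use thick contours as in \cite[Chapter 7]{FV}. Neighbourhoods refer to the $\ell^\infty$-distance, and sites at distance one are called $*$-adjacent. A site $x$ is \emph{irregular} if $\one_A$ is not constant on $x+\{-4,\dots,4\}^2$, and \emph{regular} otherwise.

Let $W$ be a finite $*$-connected component of the set of irregular sites, and let $\Omega$ be a nearest neighbour component of $W^\crm$. The set $\partial\Omega$ of sites of $\Omega$ that are $*$-adjacent to $W$ is connected \cite{Ti}. Its sites are regular, so $\one_A$ has a constant value on the $4$-neighbourhood of $\partial\Omega$. Let $\bar A$ agree with $A$ on $W$ and take this constant value on all of $\Omega$, for each $\Omega$. We call $\gamma=(W,\bar A)$ a \emph{contour} of $A$. The local event that $\gamma$ is a contour of $A$ is denoted by $E_\gamma$.

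The set $\bar A$ is finite or has finite complement. It agrees with $A$ on the $4$-neighbourhoods of $W$ and of every $\partial\Omega$. Indeed, a site of a component $\Omega'$ that lies in one of these neighbourhoods is within distance $4$ of $\partial\Omega'$. Let $\partial_e\bar A$ be the set of edges of the plane with exactly one endpoint in $\bar A$. These edges have both endpoints in $W$, and every site of $W$ has one in its $4$-neighbourhood. Hence
\begin{align}\label{eq:length}
|\partial_e\bar A|\geq|W|/81.
\end{align}
There is an absolute constant $C_0$ such that at most $C_0^n$ contours have $|W|=n$ and contain a given site.
\begin{proposition}\label{prop:peierls}
There is an absolute constant $\tau$ with the following property. If $F$ is attractive and $\P_\mu(E_\gamma)\leq e^{-\tau|W|}$ for all contours and all $\mu$, then the gas condenses.
\end{proposition}
\begin{proof}
Choose $\tau$ with $2\sum_{n\geq1}(n+1)C_0^ne^{-\tau n}\leq\frac14$, and fix $\mu$.

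\textbf{Step 1.} We show that all components of irregular sites are finite. Suppose that the origin lies in an infinite one with probability $\beta>0$. Let $Q$ be a square of side $\ell$ and let $Q_j$ be the set of sites at distance $j$ from $Q$. With probability at least $\beta/2$, at least $\beta\ell^2/2$ sites of $Q$ are joined to the boundary of $Q$ by $*$-paths of irregular sites in $Q$. This event depends only on the $4$-neighbourhood of $Q$. We require in addition a checkerboard pattern on $Q_5$, and that $Q_6,\dots,Q_{14}$ are empty. As $|\delta_xF|\leq K$, this costs a factor at most $e^{C\ell}$ with $C=C(\mu,K)$. Now $Q_1$ is irregular and $Q_{10}$ is regular. So there is a contour that contains $Q_1$ and has $|W|\geq\beta\ell^2/2$. Hence
\begin{align*}
\frac\beta2e^{-C\ell}\leq\sum_{n\geq\beta\ell^2/2}C_0^ne^{-\tau n},
\end{align*}
which is false for large $\ell$.

\textbf{Step 2.} Suppose that $0$ and $x$ lie in the unbounded component $\Omega_\infty$ of $W^\crm$ for every contour of $A$. A path from $0$ to $x$ meets finitely many contours, and we can lead it around each of them along the connected set $\partial\Omega_\infty$ of regular sites. We obtain a path of regular sites, so $\one_A(0)=\one_A(x)$. If instead $0\notin\Omega_\infty$ for a contour with $|W|=n$, then $W$ contains one of the sites $je_1$, $0\leq j\leq n$, and similarly for $x$. By the choice of $\tau$,
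\begin{align*}
\P_\mu\big(\one_A(0)\neq\one_A(x)\big)\leq\tfrac14
\end{align*}
for all $x$ in the plane. Now \eqref{eq:mixing} gives $\rho(\mu)\notin[\frac14,\frac34]$ for every $\mu$. Since $\rho$ increases from $0$ to $1$, it jumps over this interval.
\end{proof}

\paragraph{Strongly coupled neighbours.}
\begin{theorem}\label{th:pair}
If $F$ is attractive, then $\P_\mu(E_\gamma)\leq e^{-J_*|W|/162}$ for all contours and all $\mu$.
\end{theorem}
\begin{proof}
For finite $A$ let $\partial_eA$ again count only edges of the plane. The function $F(A)+\frac12J_*|\partial_eA|$ is still supermodular, by the definition of $J_*$. Applying \eqref{eq:gain} to it gives
\begin{align*}
\Dc\geq\frac{J_*}2\Big(\sum_t|\partial_eA_t|-\sum_k|\partial_eA^{(k)}|\Big)=\frac{J_*}2\sum_e\Big(\sum_t|\nabla\one_{A_t}(e)|-\Big|\sum_t\nabla\one_{A_t}(e)\Big|\Big),
\end{align*}
where the edges $e$ are oriented in the positive coordinate directions. Let $A_t\in E_\gamma+t$. Then $\nabla\one_{A_t}=\nabla\one_{\bar A+t}$ on every edge where the latter is not zero. Dropping the remaining terms can only decrease the bracket, by the triangle inequality. Therefore
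\begin{align*}
\Dc\geq\frac{J_*}2\Big(n^2|\partial_e\bar A|-\sum_e\Big|\sum_{t\in T}\nabla\one_{\bar A}(e-t)\Big|\Big).
\end{align*}
The function $\nabla\one_{\bar A}$ has finite support, and its sum over all edges of a given direction is zero. So the inner sum vanishes unless $e$ is within a bounded distance of the boundary of $T$, and the last term is $O(n)$. The claim follows from Lemma \ref{le:sorting} and \eqref{eq:length}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th:general}.2 and Theorem \ref{th:discs}]
By Theorem \ref{th:pair} and Proposition \ref{prop:peierls} it suffices that $J_*\geq162\tau$. For discs this follows from Lemma \ref{le:neighbour_discs}. In the other case, $\lambda\leq\lambda_0$ and $\lambda^2a^{d-1}\geq C$ with $C$ large force $a\geq a_0$, and we use Lemma \ref{le:neighbour_general}.
\end{proof}

\paragraph{Small inclusions.} We return to the membrane. For $a\leq2$ Lemma \ref{le:neighbour_membrane} is not available, and we estimate \eqref{eq:gain} directly. In this paragraph $C$ and $c$ denote absolute constants; in particular they do not depend on $q$. The first ingredient says that a layer of constant stiffness screens the force.
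\begin{lemma}\label{le:screening}
Let $a\leq2$, let $(W,\bar A)$ be a contour, and let $\Omega$ be a component of $W^\crm$. Let $A,A'$ be finite sets that both contain, or both avoid, the $4$-neighbourhood of $\partial\Omega$. Put $A''=(A\cap\Omega)\cup(A'\setminus\Omega)$ and $A'''=(A'\cap\Omega)\cup(A\setminus\Omega)$. Then
\begin{align*}
|F(A)+F(A')-F(A'')-F(A''')|\leq C|\partial\Omega|.
\end{align*}
\end{lemma}
The proof is in Appendix \ref{app:screening}. The second ingredient is the surface energy of a single droplet or hole. For finite $I\subset\Z^2$ let $\theta_j$ be the eigenvalues of $\Gamma_{B_IB_I}$, and define
\begin{align*}
\phi(\theta)=\log(1+\lambda\theta)-\theta\log q,\qquad\Sigma(I)=\frac12\sum_j\phi(\theta_j),\qquad\Sigma^*(I)=\frac12\sum_j\phi(1-\theta_j).
\end{align*}
\begin{lemma}\label{le:surface}
With $g=\frac12a^2\log q$ we have
\begin{align}\label{eq:surface}
F(I)=-g|I|-\Sigma(I),\qquad\lim_{\Lambda\uparrow\Z^2}\big(F(\Lambda)-F(\Lambda\setminus I)\big)=-g|I|+\Sigma^*(I).
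\end{align}
Both $\Sigma(I)$ and $\Sigma^*(I)$ are at least $c\psi(q)|\partial_eI|$. For the square $T_n$ both are at most $4an\log q$.
\end{lemma}
\begin{proof}
The first identity follows from \eqref{eq:F} and \eqref{eq:traces}. By Jacobi's identity, $F(\Lambda)-F(\Lambda\setminus I)$ is half the log-determinant of the $B_I$-block of $(1+\lambda\Gamma_{B_\Lambda B_\Lambda})^{-1}$. These inverses converge strongly to $(1+\lambda\Gamma)^{-1}=1-\frac\lambda q\Gamma$. The $B_I$-block of this operator has eigenvalues $q^{-1}(1+\lambda(1-\theta_j))$, which gives the second identity.

The function $\phi$ is concave on $[0,1]$, with $\phi(0)=\phi(1)=0$ and $\phi(\frac12)=\frac12\psi(q)$. Hence $\theta(1-\theta)\psi(q)\leq\phi(\theta)\leq\log q$. Every edge of $\partial_eI$ yields a pair of neighbours in $B_I\times B_I^\crm$. So \eqref{eq:traces} gives
\begin{align*}
\min\big(\Sigma(I),\Sigma^*(I)\big)\geq\tfrac12\psi(q)\|\Gamma_{B_I^\crm B_I}\|_2^2\geq\tfrac12\psi(q)\|\Gamma(e_1)\|_2^2\,|\partial_eI|.
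\end{align*}
Lemma \ref{le:rank} shows that $\Gamma(e_1)\neq0$ and gives the upper bound for squares.
\end{proof}
\begin{theorem}\label{th:small}
For the membrane with $a\leq2$ we have $\P_\mu(E_\gamma)\leq e^{-(c\psi(q)-C)|W|}$ for all contours and all $\mu$.
\end{theorem}
\begin{proof}
Fix $\gamma$ and $n$, let $\Lambda$ be large, and let $A_t\in E_\gamma+t$ for $t\in T$. Let $w$ and $s$ be as in \eqref{eq:slack}. Below, $O(n)$ may depend on $\gamma$ and $q$ but not on $\Lambda$ or the sets $A_t$.

\textbf{Step 1.} We remove everything except the contour. Let $\Omega$ be a component of $(W+t)^\crm$. We apply Lemma \ref{le:screening} with $A=A_t$ and with $A'=\Lambda$ or $A'=\emptyset$, according to the value of $\bar A+t$ on $\Omega$. Since $w$ is additive, $s(A')=0$, and $s(A'')\geq0$, we get
\begin{align*}
s(A_t)\geq s(A''')-C|\partial\Omega|.
\end{align*}
The set $A'''$ agrees with $(\bar A+t)\cap\Lambda$ on $\Omega$ and with $A_t$ elsewhere. It still agrees with $\bar A+t$ near the boundaries of all components, so we can treat these one after the other. As $\sum_\Omega|\partial\Omega|\leq8|W|$, the result is
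\begin{align}\label{eq:cleaned}
s(A_t)\geq s\big((\bar A+t)\cap\Lambda\big)-C|W|.
\end{align}

\textbf{Step 2.} We average over the translates. Let $I$ be whichever of $\bar A$ and $\bar A^\crm$ is finite. For $x\in I$ we apply \eqref{eq:slack} to $T+x$ and to its complement in $\Lambda$, and obtain
\begin{align*}
F(T)\leq w(T+x)\leq F(\Lambda)-F(\Lambda\setminus(T+x)).
\end{align*}
For large $\Lambda$ both sides equal $-gn^2+O(n)$ by Lemma \ref{le:surface}. Thus
\begin{align*}
\sum_{t\in T}w(I+t)=\sum_{x\in I}w(T+x)=-g|I|n^2+O(n).
\end{align*}
If $\bar A=I$, then \eqref{eq:surface} gives $\sum_ts(I+t)=n^2\Sigma(I)+O(n)$. If $\bar A=I^\crm$, we use
\begin{align*}
s(\Lambda\setminus(I+t))=F(\Lambda)-F(\Lambda\setminus(I+t))-w(I+t),
\end{align*}
and for large $\Lambda$ the sum over $t$ is $n^2\Sigma^*(I)+O(n)$.

\textbf{Conclusion.} In both cases \eqref{eq:gain}, \eqref{eq:cleaned}, Lemma \ref{le:surface}, and \eqref{eq:length} give $\Dc\geq n^2(c\psi(q)-C)|W|-O(n)$. We apply Lemma \ref{le:sorting}.
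\end{proof}
\begin{proof}[Proof of the second assertion of Theorem \ref{th:membrane}]
If $a\psi(q)$ is large, the hypothesis of Proposition \ref{prop:peierls} holds. For $a\geq3$ this follows from Lemma \ref{le:neighbour_membrane} and Theorem \ref{th:pair}, and for $a\leq2$ from Theorem \ref{th:small}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{le:screening}}\label{app:screening}
For $x\in\partial\Omega$ let $P_x$ be the union of the blocks $B_y$ with $|y-x|_\infty\leq2$, and let $S=\bigcup_{x\in\partial\Omega}P_x$. For each of the four sets in the lemma the stiffness has the same constant value $\kappa_0\in\{1,q\}$ at all sites within distance two of $S$. We call $\{o,o+e_1,o+e_2\}$ a unit triple. Write $\xi=\nabla^2h$ and normalise $h$ to vanish on a unit triple in one of the squares $P_x$. Let $X$ be the vector of the other $N=|S|-3$ values of $h$ on $S$. Its entries are finite linear combinations of the entries of $\xi$.

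\textbf{Step 1.} Let $p_A$ be the density of $X$ at $0$ under the tilted law with covariance $C^A$. We claim that
\begin{align}\label{eq:density}
\Big|\log p_A-\frac N2\log\kappa_0\Big|\leq CN.
\end{align}
We enumerate the connected set $\partial\Omega$ so that every site after the first is adjacent to an earlier one. We then list the sites of $S$ square by square, beginning with the normalising triple. We have $p_A=\prod_z(2\pi v_z)^{-1/2}$, where $v_z$ is the conditional variance of $h(z)$ given the earlier values.

Testing \eqref{eq:variational} with $\nabla^2\one_{\{z\}}$ gives $v_z\geq1/(20\kappa_0)$. For the upper bound, note that $z$ lies in a square $P_x$ that contains a unit triple of earlier sites, because the squares of adjacent sites overlap in a rectangle with sides at least $4$. The difference between $h(z)$ and the affine extrapolation from this triple has the form $\langle f,\xi\rangle$, where $f$ is supported in $P_x$ and $\|f\|\leq C$. By \eqref{eq:variational} its variance is at most $\|f\|^2/\kappa_0$. This proves \eqref{eq:density}, and the same bound holds for $A'$, $A''$, and $A'''$.

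\textbf{Step 2.} Conditioned on $X=0$, the untilted field $\xi$ is centred Gaussian, and its covariance is the projection onto
\begin{align*}
\Hc_S=\{\nabla^2\varphi\in\ell^2:\varphi=0\text{ on }S\}.
\end{align*}
The Hessian at $u$ depends only on the values in $u+\{0,1,2\}^2$. If this square meets both $B_\Omega$ and its complement, then it meets a block $B_x$ with $x\in\partial\Omega$, and so it is contained in $S$. Hence $\nabla^2(\varphi\one_{B_\Omega})=\one_{B_\Omega}\nabla^2\varphi$ whenever $\varphi$ vanishes on $S$. The projection onto $\Hc_S$ therefore commutes with $\one_{B_\Omega}$, and the restrictions of $\xi$ to $B_\Omega$ and to its complement are conditionally independent. By Bayes' formula,
\begin{align*}
F(A)+\log p_A=\log p_\emptyset+\log\E\Big[\exp\Big(-\frac\lambda2\sum_{u\in B_A}|\xi_u|^2\Big)\Bigm|X=0\Big].
\end{align*}
The right hand side is the sum of a function of $A\cap\Omega$ and a function of $A\setminus\Omega$, so it cancels in the combination of the lemma. The terms $\frac N2\log\kappa_0$ in \eqref{eq:density} cancel as well. Since $N\leq100|\partial\Omega|$, the lemma follows.\qed

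\section{Estimates for rigid discs}\label{app:discs}
Write $F^V(A)=-\frac12\log\det G^V_A$ and $V_A=\sum_{x\in A}V_x$. For $x\notin A$ we have
\begin{align}\label{eq:chain}
\delta_xF^V(A)=I(V_x;V_A)=-\frac12\sum_j\log(1-\sigma_j^2),
\end{align}
where the $\sigma_j$ are the singular values of the product of the orthogonal projections onto $V_x$ and $V_A$.
\begin{proof}[Proof of Lemma \ref{le:attractive} for discs]
We first bound \eqref{eq:chain} uniformly, taking $x=0$. Every element of the range of $\Pi$ is the Hessian of a function in $H^2_{\rm loc}$. Let $D'\supset D''\supset D_0$ be the open discs about $0$ with diameters $1+\eps$ and $1$. Let $U'$ be the subspace of Hessians of functions that are biharmonic in $D'$, that is, the orthogonal complement of $\nabla^2C_c^\infty(D')$ in the range of $\Pi$. It contains $U_y$ for all $y\neq0$. Let $P:U'\to U_0$ be the restriction of the orthogonal projection onto $U_0$.

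Let $f=\nabla^2u\in U'$, and let $\chi\in C_c^\infty(D'')$ equal one on $D_0$. For every affine $l$ the Hessian of $\chi(u-l)$ agrees with $f$ on $D_0$, so it has the same projection onto $U_0$. The Poincar\'e inequality then gives $\|Pf\|\leq C_\eps\|f\|_{L^2(D'')}$. By interior regularity, evaluation at points of $D''$ is uniformly bounded on $U'$. Hence restriction to $D''$ is a Hilbert--Schmidt operator on $U'$, and so is $P$.

If $\|P\|=1$, then by compactness $U_0\cap U'$ contains some $f=\nabla^2u\neq0$. The function $u$ is biharmonic in $D'$ and outside $\overline{D_0}$, hence on $\R^2$. The entries of $f$ are then biharmonic and square integrable, so they vanish, a contradiction. Thus $\|P\|<1$. The $\sigma_j$ are dominated by the singular values of $P$, and therefore
\begin{align*}
0\leq\delta_xF^V(A)\leq\frac{\|P\|_2^2}{2(1-\|P\|^2)}.
\end{align*}
In particular all Gram matrices are invertible.

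By \eqref{eq:chain}, $F^V(A)$ increases with each $V_x$. So \eqref{eq:Fdisc} is a finite limit along the directed set of choices $V$, and it is translation invariant. The bound on the increments passes to the limit, and so does $\delta_x\delta_yF^V(A)=I(V_x;V_y\mid V_A)\geq0$.
\end{proof}
\begin{proof}[Proof of Lemma \ref{le:neighbour_discs}]
For $\eta\in C_c^\infty((-1,1)^2)$ let
\begin{align*}
M=\begin{pmatrix}\partial_2\eta&-\frac12\partial_1\eta\\-\frac12\partial_1\eta&0\end{pmatrix}.
\end{align*}
Integration by parts shows that $\Pi M=0$ and that
\begin{align*}
\langle M\one_{\{z_1<0\}},\nabla^2\varphi\rangle=-\int(\eta\,\partial_1\partial_2\varphi)(0,t)\,\mathrm{d}t.
\end{align*}
We fix $\eta$ and $\varphi\in C_c^\infty((-1,1)^2)$ such that this number is $1$ and $\|\nabla^2\varphi\|=1$. We move $M$ and $\nabla^2\varphi$ to the square $Q=(\frac12,0)+(-\sqrt\eps,\sqrt\eps)^2$ by a translation and a dilation, normalised to preserve $L^2$-norms, and we keep the notation.

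For small $\eps$ the square $Q$ meets no disc except $D_0$ and $D_{e_1}$. The part $Q'$ of $Q$ that is not covered by these two lies in a strip of width $C\eps$, so $\|M\one_{Q'}\|\leq C\eps^{1/4}$. The vectors $f=\Pi(M\one_{D_0})\in U_0$ and $f'=-\Pi(M\one_{D_{e_1}})\in U_{e_1}$ therefore satisfy
\begin{align*}
\|f-f'\|=\|\Pi(M\one_{Q'})\|\leq C\eps^{1/4},\qquad\langle f,\nabla^2\varphi\rangle\geq1-C\eps^{1/4}\geq\tfrac12.
\end{align*}
Let $0,e_1\notin A$, and take any $V$ with $f\in V_0$ and $f'\in V_{e_1}$. Since $\nabla^2\varphi$ is a unit vector orthogonal to $V_A$, we have $\dist(f,V_A)\geq\frac12$. Hence
\begin{align*}
I(V_0;V_{e_1}\mid V_A)\geq I(f;V_{e_1}\mid V_A)=\log\frac{\dist(f,V_A)}{\dist(f,V_A+V_{e_1})}\geq\frac14\log\frac1\eps-C.
\end{align*}
Passing to the limit in $V$ proves the lemma.
\end{proof}

\end{document}
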